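\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbf G}
\newcommand{\lt}{L^2(\R)}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[A short proof of Liehr's theorem]{A Short Proof of Liehr's Theorem on
Compactly Supported Gabor Orthonormal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liehr recently determined the lattices $\Lambda\subset\R^2$ and the compactly
supported windows $g$ that generate Gabor orthonormal bases of $\lt$, and
thereby settled a conjecture of Han and Wang. We give a short, self-contained
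proof of the whole classification. It rests on one statement, proved for all
lattices at once: distinct time shifts of $g$ occurring in such a basis live on
disjoint sets. The proof uses no distribution theory, no ergodicity, and no
earlier classification for $\Z^2$. We also shorten Liehr's solution of a problem
of Iosevich and Mayeli.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{}
A window $g\in\lt$ and a countable set $\Lambda\subset\R^2$ determine the Gabor
system
$$
\G(g,\Lambda)=\bigl\{e^{2\pi isx}g(x-t)\bigr\}_{(t,s)\in\Lambda}.
$$
We are mostly concerned with lattices, by which we mean sets $\Lambda=L\Z^2$ with
$L$ an invertible real $2\times2$ matrix. We write $D(\Lambda)=|\det L|^{-1}$ for
the density and $\pi_1(\Lambda)\subset\R$ for the group of first coordinates of
the points of $\Lambda$.

A Gabor orthonormal basis can exist only at density one \cite{RS95}, and every
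lattice of density one carries such a basis \cite{B04}. Asking for a compactly
supported window, as in the model example $\G(\ind_{[0,1]},\Z^2)$, ties the
problem to translational tiling. Liu \cite{L01} found all compactly supported
windows for $\Z^2$, and Han and Wang \cite{HW01,HW04} built windows from
fundamental domains. Indicator windows are studied in \cite{GLW15,LM19}, and
product sets that need not be lattices in \cite{LW03,DL22}.

\subsection{}
For lattices in the plane the problem was solved by Liehr \cite{L26}. The purpose
of this note is to give a simpler proof of his classification, which consists of
the next two theorems.

\begin{theorem}[Liehr]\label{thm:lattices}
A lattice $\Lambda\subset\R^2$ has either both or neither of the following
properties:
\begin{enumerate}
\item $\G(g,\Lambda)$ is an orthonormal basis of $\lt$ for some compactly
supported $g\in\lt$;
\item $D(\Lambda)=1$, and there is an $a>0$ with $\pi_1(\Lambda)=a\Z$.
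\end{enumerate}
\end{theorem}

In particular, if $\alpha$ is irrational, the lattice generated by $(1,0)$ and
$(\alpha,1)$ admits no compactly supported window. This had been conjectured by
Han and Wang \cite[p.~186]{HW04}.

We say that a measurable set $\Omega$ \emph{tiles by $a\Z$} if the sets
$\Omega+ma$, $m\in\Z$, partition $\R$ up to null sets.

\begin{theorem}[Liehr]\label{thm:windows}
Suppose that the lattice $\Lambda$ satisfies $D(\Lambda)=1$ and
$\pi_1(\Lambda)=a\Z$, where $a>0$. For a compactly supported $g\in\lt$, these two
conditions are equivalent:
\begin{enumerate}
\item $\G(g,\Lambda)$ is an orthonormal basis of $\lt$;
\item $|g|=a^{-1/2}\ind_\Omega$ a.e., where $\Omega$ is bounded and tiles by
$a\Z$.
\end{enumerate}
\end{theorem}

\subsection{}
We deduce both theorems from the following statement. It is a consequence of
Liehr's results, and our point is that it has a short direct proof.

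\begin{theorem}\label{thm:disjoint}
Let $\Lambda\subset\R^2$ be a lattice and let $g\in\lt$ have compact support. If
$\G(g,\Lambda)$ is an orthonormal basis of $\lt$, then for every nonzero
$t\in\pi_1(\Lambda)$,
$$
g(x)\,g(x-t)=0\quad\text{for a.e. }x\in\R .
$$
\end{theorem}

The proof in \cite{L26}, which is the only earlier proof of the classification
known to us, has two branches. If $\pi_1(\Lambda)$ is discrete, a chirp and a
dilation reduce the problem to Liu's theorem. Otherwise they reduce it to a
Han--Wang lattice, for which a weighted Zak transform of $\widehat g$ is
constructed. Its slices are shown to be unimodular and to have compact spectrum
in the sense of distributions, so they are exponentials by the theorems of
Paley--Wiener--Schwartz and Hadamard. Their amplitudes and frequencies are shown
to be measurable, the frequency is constant by ergodicity, and the remaining
equation for the amplitude has no nonzero solution.

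We keep one central idea of \cite{L26}: orthonormality and compact support
produce entire functions of exponential type that are unimodular on $\R$, and
such functions are exponentials. The rest is replaced, as follows. First, we take
as our transform the expansion in the given basis itself, so the lattice needs no
normal form. Second, we obtain the entire functions from the Taylor series of
$e^{2\pi isx}$, so no distributions appear. Third, we insert the exponentials
back into the identity \eqref{eq:key} that gave unimodularity. One side of it then
depends on a free parameter and the other does not, which forces disjointness.
This last step does the work of both the ergodic argument and Liu's theorem.
Sections~\ref{sec:disjoint} and~\ref{sec:classification} contain the complete
proof and use only basic Fourier and complex analysis.

\subsection{}
Answering a question of Iosevich and Mayeli \cite[Question~4.4]{IM18}, Liehr also
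proved the next theorem, in which $R_\theta$ is the rotation of $\R^2$ by the
angle $\theta$. It is independent of the classification. In
Section~\ref{sec:product} we verify his example without the structure theorems
from \cite{GLW15} on which the original argument relies.

\begin{theorem}[Liehr]\label{thm:product}
For each $\theta\notin\frac\pi2\Z$, some $g\in\lt$ generates an orthonormal basis
of $\lt$ along $R_\theta\Z^2$, but along no set $A\times B$ with $A,B\subseteq\R$.
\end{theorem}

\section{Proof of the disjointness theorem}\label{sec:disjoint}

Inner products are linear in the first variable. Put $M_sf(x)=e^{2\pi isx}f(x)$
and $\rho(t,s)f(x)=e^{2\pi isx}f(x-t)$. These operators are unitary on $\lt$, and
\begin{equation}\label{eq:comp}
\rho(t,s)\rho(t',s')=e^{-2\pi its'}\rho(t+t',s+s').
\end{equation}
Hence $\rho(t,s)$ and $\rho(t',s')$ commute whenever $ts'-t's\in\Z$.

\subsection{Two known lemmas}
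We include the proofs for completeness. The first lemma is the density theorem
for orthonormal bases \cite{RS95}, obtained by the usual tiling argument; compare
\cite[Section~2]{GLW15} and \cite[Section~2]{LM19}.

\begin{lemma}\label{lem:density}
Let $\Lambda\subset\R^2$ be countable, let $\G(g,\Lambda)$ be an orthonormal
basis of $\lt$, and put $P(w)=|\langle g,\rho(w)g\rangle|^2$. Then
$\int_{\R^2}P=1$, and every measurable $Q\subset\R^2$ satisfies
\begin{equation}\label{eq:count}
|Q|=\int_{\R^2}P(w)\,\#\bigl(\Lambda\cap(w+Q)\bigr)\,dw .
\end{equation}
If $\Lambda$ is a lattice, then $D(\Lambda)=1$.
\end{lemma}

\begin{proof}
Plancherel's theorem in the variable $s$ gives
$$
\iint P(t,s)\,ds\,dt=\iint|g(x)|^2|g(x-t)|^2\,dx\,dt=1 .
$$
By \eqref{eq:comp}, Parseval's identity for the unit vector $\rho(z)g$ reads
$\sum_{\lambda\in\Lambda}P(\lambda-z)=1$. Integrating over $z\in Q$ and
substituting $w=\lambda-z$ gives \eqref{eq:count}. If $\Lambda=L\Z^2$, then every
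translate of $Q=L[0,1)^2$ contains exactly one point of $\Lambda$, so
$|\det L|=|Q|=1$.
\end{proof}

The second lemma is the function-theoretic step that we share with
\cite[Lemmas~2.3 and~2.4]{L26}.

\begin{lemma}\label{lem:entire}
Let $F$ be entire with $|F(z)|\le Ce^{c|z|}$ on $\C$. If $F(0)=1$ and $|F|=1$ on
$\Q$, then $F(z)=e^{ibz}$ for some $b\in\R$.
\end{lemma}

\begin{proof}
The entire function $F(z)\overline{F(\bar z)}$ equals $1$ on $\Q$, hence on $\C$.
So $F$ has no zeros, and $F=e^h$ with $h(z)=\sum_{k\ge1}h_kz^k$ entire. For $r>0$
the function $\phi\mapsto\log C+cr-\operatorname{Re}h(re^{i\phi})$ is
nonnegative, so its Fourier coefficients are bounded in modulus by its mean. That
is, $\frac12|h_k|r^k\le\log C+cr$ for $k\ge1$. Letting $r\to\infty$ gives
$h(z)=h_1z$, and $\operatorname{Re}h_1=0$ because $|F(1)|=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disjoint}}
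The map $Z$ below is the standard Fourier model of an orthonormal group orbit, an
abstract form of the Zak transform; see \cite{HSWW10}. Forming a zero-free entire
function from a series of moments is a device from the proof of the
Gleason--Kahane--\.Zelazko theorem \cite{G67,KZ68}. No result of these papers is
needed.

\begin{proof}
\emph{Step 1: an identity.}
Let $\lambda_1,\lambda_2$ be a basis of $\Lambda$. Its determinant is $\pm1$ by
Lemma~\ref{lem:density}, so $\rho(\lambda_1)$ and $\rho(\lambda_2)$ commute. The
operators
$$
W_n=\rho(\lambda_1)^{n_1}\rho(\lambda_2)^{n_2},\qquad n=(n_1,n_2)\in\Z^2,
$$
therefore satisfy $W_nW_m=W_{n+m}$. By \eqref{eq:comp}, $W_n$ is a unimodular
multiple of $\rho(n_1\lambda_1+n_2\lambda_2)$. Thus $\{W_ng\}_{n\in\Z^2}$ is an
orthonormal basis, and
$$
W_nM_r=e^{-2\pi irt_n}M_rW_n,\qquad r\in\R,
$$
where $t_n$ is the first coordinate of $n_1\lambda_1+n_2\lambda_2$.

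Let $e_n(\xi)=e^{2\pi in\cdot\xi}$ on $\T^2=\R^2/\Z^2$, and let
$Z:\lt\to L^2(\T^2)$ be the unitary map with $ZW_ng=e_n$. Then $ZW_nf=e_nZf$ for
all $f\in\lt$, since this holds for each basis vector $f=W_mg$. Put $F_s=ZM_sg$.
For all $r,s\in\R$ and $n\in\Z^2$ we obtain
\begin{equation}\label{eq:key}
\int_{\T^2}F_{r+s}\,\overline{F_r}\,\overline{e_n}
=\langle M_{r+s}g,W_nM_rg\rangle
=e^{2\pi irt_n}\langle M_sg,W_ng\rangle .
\end{equation}
For $s=0$ the right-hand side is $\delta_{n,0}$. So $|F_r|^2\in L^1(\T^2)$ has
the Fourier coefficients of the constant $1$, and $|F_r|=1$ a.e.\ for each
$r\in\R$.

\smallskip
\emph{Step 2: $F_s$ is an exponential in $s$.}
Choose $R>0$ such that $g$ is supported in $[-R,R]$, and put $u_k=Z(x^kg)$ for
$k\ge0$. Then $u_0=1$ and $\|u_k\|_1\le\|u_k\|_2\le R^k$. Hence
$C(\xi)=\sum_{k\ge0}(2R)^{-k}|u_k(\xi)|$ is integrable, and so finite a.e.
Wherever it is finite, the series
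$$
F(z,\xi)=\sum_{k\ge0}\frac{(2\pi iz)^k}{k!}\,u_k(\xi)
$$
defines an entire function of $z$, with $F(0,\xi)=1$ and
$|F(z,\xi)|\le C(\xi)e^{4\pi R|z|}$.

Fix $s\in\R$. The Taylor series of $e^{2\pi isx}$ converges uniformly on
$[-R,R]$, so the series for $F(s,\cdot)$ also converges in $L^2(\T^2)$, with sum
$ZM_sg$. Thus $F(s,\cdot)=F_s$ a.e. Since $\Q$ is countable, Step~1 now shows
that for a.e.\ $\xi$ we have $|F(\cdot,\xi)|=1$ on all of $\Q$. For these $\xi$,
Lemma~\ref{lem:entire} gives $F(z,\xi)=e^{ib(\xi)z}$ with $b(\xi)\in\R$.
Consequently, for all $r,s\in\R$,
\begin{equation}\label{eq:group}
F_{r+s}\,\overline{F_r}=F_s\quad\text{a.e. on }\T^2 .
\end{equation}

\smallskip
\emph{Step 3: the identity again.}
Let $t\in\pi_1(\Lambda)$ be nonzero and choose $n$ with $t_n=t$. By
\eqref{eq:group}, the left-hand side of \eqref{eq:key} does not depend on $r$.
The right-hand side changes sign when $r=0$ is replaced by $r=1/(2t)$. Hence
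$$
0=\langle M_sg,W_ng\rangle=\int_\R e^{2\pi isx}g(x)\overline{W_ng(x)}\,dx
\qquad\text{for all }s\in\R .
$$
The integrable function $g\,\overline{W_ng}$ has zero Fourier transform, so it
vanishes a.e. Its modulus is $|g(x)g(x-t)|$.
\end{proof}

\section{Proof of Theorems \ref{thm:lattices} and \ref{thm:windows}}
\label{sec:classification}

We begin with the windows. The implication (2)$\Rightarrow$(1) is the standard
construction; compare \cite[Lemma~3.1]{LW03} and \cite[Lemma~4.1]{HW04}.

\begin{proof}[Proof of Theorem \ref{thm:windows}]
Pick a point $(a,c)\in\Lambda$. Subtracting a multiple of it moves any point of
$\Lambda$ into the discrete group $\Lambda\cap(\{0\}\times\R)$. So $\Lambda$ has
a basis $(a,c),(0,d)$ with $d>0$, and $d=1/a$ because $D(\Lambda)=1$. The system
$\G(g,\Lambda)$ therefore consists of the functions
$$
g_{m,n}(x)=e^{2\pi inx/a}\,e^{2\pi imcx}g(x-ma),\qquad m,n\in\Z .
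$$
Note also that reduction modulo $a$ identifies any set that tiles by $a\Z$ with
the circle $\R/a\Z$, as a measure space. Fourier series in the functions
$e^{2\pi inx/a}$ are thus available on such a set.

(1)$\Rightarrow$(2). Let $\Omega$ be the bounded set $\{g\ne0\}$. Up to null
sets, the translates $\Omega+ma$ are disjoint by Theorem~\ref{thm:disjoint}, and
they cover $\R$ because all the basis functions vanish outside their union. So
$\Omega$ tiles by $a\Z$. Moreover,
$$
\int_\Omega|g(x)|^2e^{-2\pi inx/a}\,dx=\langle g_{0,0},g_{0,n}\rangle=\delta_{n,0},
$$
and uniqueness of Fourier coefficients gives $|g|^2=1/a$ a.e.\ on $\Omega$.

(2)$\Rightarrow$(1). Fix $m$. The functions $a^{-1/2}e^{2\pi inx/a}$, $n\in\Z$,
form an orthonormal basis of $L^2(\Omega+ma)$. So do the functions $g_{m,n}$,
$n\in\Z$, because the factor $a^{1/2}e^{2\pi imcx}g(x-ma)$ has modulus
$\ind_{\Omega+ma}$. Finally, $\lt$ is the orthogonal sum of the spaces
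$L^2(\Omega+ma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
(1)$\Rightarrow$(2). Lemma~\ref{lem:density} gives $D(\Lambda)=1$. The set
$\Omega=\{g\ne0\}$ is bounded and has positive measure. Its translates $\Omega+t$
with $t\in\pi_1(\Lambda)\cap[-1,1]$ lie in one bounded interval, and by
Theorem~\ref{thm:disjoint} any two of them meet in a null set. So there are only
finitely many such $t$, and the group $\pi_1(\Lambda)$ is discrete. It is nonzero
since $\Lambda$ spans $\R^2$. Hence it equals $a\Z$ for some $a>0$.

(2)$\Rightarrow$(1). Apply Theorem~\ref{thm:windows} to $g=a^{-1/2}\ind_{[0,a]}$.
\end{proof}

\section{Proof of Theorem \ref{thm:product}}\label{sec:product}

Here we use one standard fact \cite[Chapter~4]{F89}, \cite[Section~9.4]{G01}: for
each $\theta$ there is a unitary operator $U$ on $\lt$, a fractional Fourier
transform, such that $\rho(R_\theta z)U$ is a unimodular multiple of $U\rho(z)$
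for every $z\in\R^2$.

\begin{proof}[Proof of Theorem \ref{thm:product}]
As in \cite{L26}, let $g=U\ind_{[0,1]}$. Up to unimodular factors,
$\G(g,R_\theta\Z^2)$ is the image of $\G(\ind_{[0,1]},\Z^2)$ under $U$, so it is
an orthonormal basis. The function $P$ of Lemma~\ref{lem:density} satisfies
\begin{equation}\label{eq:square}
P\bigl(R_\theta(t,s)\bigr)=\Bigl|\int_0^{1-|t|}e^{2\pi isx}\,dx\Bigr|^2>0
\qquad\text{for }|t|<1,\ |s|<1 .
\end{equation}
(This zero-free square also underlies \cite{GLW15}.)

Suppose that $\G(g,A\times B)$ is an orthonormal basis, and put
$\mu=\max\{|\cos\theta|,|\sin\theta|\}<1$. Let $d$ be the difference of two
distinct points of $A$. Since $B$ is nonempty, orthogonality gives $P(d,0)=0$.
The maximum norm of $R_{-\theta}(d,0)$ is $\mu|d|$, so \eqref{eq:square} forces
$|d|\ge1/\mu$. The same argument with $(0,d)$ applies to $B$. A translate of
$Q=[0,r]^2$ therefore contains at most $(\mu r+1)^2$ points of $A\times B$. Now
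\eqref{eq:count} gives $r^2\le(\mu r+1)^2$, which is false for large $r$.
\end{proof}

\end{document}
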